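# Tempered overfitting of minimum norm deep ReLU networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ReLU networks of any fixed depth $L\ge3$ and unrestricted width that fit $n$ noisy labels with the smallest Euclidean norm of the weights, up to a constant factor. The inputs have a bounded density in a fixed dimension $d\ge9$. When labels are flipped with probability $p$, we prove that, as $n\to\infty$, the clean test error of every such network lies between $e^{-C/p}$ and $Cp^{1/4}$. For small $p$, overfitting is therefore neither benign nor catastrophic. This is the tempered behaviour that Mallinar et al. conjectured for deep networks. In regression, the prediction error at a typical point is at most of the order of the noise level, even for adversarial noise, and this order is attained for independent noise.

## 1 Introduction

Let $X_1,\dots,X_n$ be independent points of $\Omega=[0,1]^d$, whose common law $P$ has a density bounded by $B$. Let $Y_1,\dots,Y_n$ be their labels. A ReLU network of depth $L$ is a function
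$$f_\theta(x)=W_L\big(\cdots(W_2(W_1x+b_1)_++b_2)_+\cdots\big)_++b_L,\qquad \|\theta\|^2=\sum_{j=1}^L\big(\|W_j\|_F^2+|b_j|^2\big).$$
The widths are finite but arbitrary, so many networks fit the data. Vanishing weight decay selects the solutions of
$$\min\|\theta\|\quad\text{subject to}\quad Y_if_\theta(X_i)\ge1\ \text{ for all }i \tag{1}$$
in classification, and of
$$\min\|\theta\|\quad\text{subject to}\quad f_\theta(X_i)=Y_i\ \text{ for all }i \tag{2}$$
in regression. For homogeneous networks, (1) is also the problem whose stationary points describe the implicit bias of gradient flow [16].

In high-dimensional linear models, fitting noisy labels can be harmless [3]. Mallinar et al. [17] found experimentally that neural networks behave differently. Their test error stays away from the optimal one, yet it is small when the noise is small. They called this *tempered* overfitting. Their simplest experiment uses a three-layer network, ten-dimensional inputs and a constant target with flipped labels.

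For minimum norm networks, the published proofs of this behaviour that we know concern one hidden layer and one input variable. They are due to Kornowski, Yehudai and Shamir [14] in classification and to Joshi, Vardi and Srebro [11] in regression. Both rely on a description of the solution between consecutive data points. Harel et al. [10] treat deep networks with binary weights, chosen either of minimal size or at random. El Harzli et al. [8] give sufficient conditions for the stability of deep minimum norm interpolators without label noise. Inconsistency in fixed dimension is known for kernel and Sobolev interpolation [20, 12].

Our conclusion is the following.

> **At every depth $L\ge3$ and in every dimension $d\ge9$, a small amount of noise causes a small but non-vanishing error for the minimum norm network.**

- In classification, the clean test error lies between two positive functions of the noise rate, and both tend to $0$ with it.
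- In regression, the quantiles of the prediction error are bounded by multiples of the noise level. The noise may depend on the design.

The strategy comes from the analysis of the minimum $\ell_2$ interpolator by Chinot and Lerasle [6]; see also [7, 13]. The empirical loss of an interpolator is prescribed by the noise:
$$\text{test loss}+\underbrace{\text{empirical loss}-\text{test loss}}_{\text{deviation}}=\text{loss of the noise}.$$
They first localize the estimator, by bounding the norm needed to interpolate the noise. They then control the deviation uniformly on the localized set, and read the identity in both directions. The tail of the spectrum of the covariance enters both steps, and it cancels.

A deep network has no such spectrum, and its norm balls are not convex. We show that the part of the square root of the spectral tail is played by $n^{-\gamma/d}$, where
$$\gamma=\frac6{d+3},\qquad\text{and we set}\qquad\beta=\frac12+\frac\gamma d .$$
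Noise of level $\sigma$ can be interpolated with a product of Frobenius norms of order $\sigma n^{\beta}$. At this radius the Rademacher bounds of [19, 9] diverge like $n^{\gamma/d}$. The main work is to recover this factor with no logarithmic loss.

Section 2 states the results and Section 3 proves them. Standard tools are collected in Appendix A.

**Notations.** Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $d,L,B$ and on the factor $A$ introduced below. "With high probability" means with probability tending to one as $n\to\infty$, everything else being fixed. The norms $\|\cdot\|_q$ refer to Lebesgue measure on $\Omega$, $\|\cdot\|_\nu$ is the norm of $L^2(\nu)$, and $|\cdot|$ is the Euclidean norm. The empirical measure is $P_n$. The letters $K,\Lambda,\lambda,\kappa,\mu$ denote powers of two. Finally,
$$\mathcal N_j=\Big\{x\mapsto W_j\big(\cdots(W_1(x,1))_+\cdots\big)_+\in\mathbb R\ :\ \|W_1\|_F,\dots,\|W_j\|_F\le1\Big\}.$$
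By homogeneity, $R\mathcal N_j$ consists of the networks of this form whose product of Frobenius norms is at most $R$.

## 2 Main results

Throughout, $d\ge9$, $L\ge3$ and $A\ge1$. A network is **$A$-minimal** for (1) or (2) if it satisfies the constraints and $\|\theta\|$ is at most $A$ times the infimum over all networks of depth $L$.

In classification, we assume that $P$ is carried by two sets at positive distance, on which the clean label $y^*$ equals $1$ and $-1$ respectively. One of the sets may be empty, which gives the constant target of [17, 14]. Each label $y^*(X_i)$ is flipped with probability $p\in(0,1/2)$, independently of everything else.

**Theorem 1.** *With high probability, every $A$-minimal network $\hat f$ for (1) satisfies*
$$e^{-C/p}\ \le\ P\big(y^*\hat f\le0\big)\ \le\ Cp^{1/4}.$$

In regression, $Y_i=f^*(X_i)+\xi_i$ with $f^*$ continuous on $\Omega$. We only ask that $|\xi_i|\le\zeta_i$, where the $\zeta_i$ are i.i.d., sub-Gaussian and independent of the design. Let $\sigma^2=\mathbb E\zeta_1^2>0$. This covers Gaussian noise. It also covers any noise bounded by $\sigma$ and chosen after seeing the design.

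**Theorem 2.** *Fix $t\ge1$. With high probability, every $A$-minimal network $\hat f$ for (2) satisfies*
$$P\big(|\hat f-f^*|\ge t\sigma\big)\le Ct^{-1/2}.$$
*Assume moreover that the $\xi_i$ are i.i.d. and independent of the design, and take $\zeta_i=|\xi_i|$. Then, with high probability, every such network satisfies*
$$P\big(|\hat f-f^*|\ge\sigma/2\big)\ge c_0,$$
*where $c_0>0$ depends only on $d,L,B,A$ and $\mathbb P(|\xi_1|\ge\sigma)$.*

**Corollary 1.** *For independent $\mathcal N(0,\sigma^2)$ noise with $\sigma\le1$, with high probability, every $A$-minimal network for (2) satisfies*
$$c\sigma^2\le\int\min\{(\hat f-f^*)^2,1\}\,dP\le C\sigma^{2/5}.$$

These results are proved in Section 3.3. The proofs apply unchanged when only the first layer has biases, which is the homogeneous setting of [16]. Let us compare them with earlier work and state their limits.

1. For $d=1$, $L=2$ and a constant target, [14] bounds the clean error of stationary points of (1) between $cp^5$ and $C\sqrt p$. It also shows that the error is of order $p$ for local minima. Theorem 1 reaches multivariate inputs, all depths $L\ge3$ and non-constant targets. It concerns approximate global minima, and not all stationary points.
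2. The upper bound in Theorem 1 is informative for $p$ below a constant. We do not prove the linear dependence on $p$ suggested by the experiments, nor the convergence of the error.
3. Theorem 2 controls quantiles and bounded losses. It gives no upper bound on the untruncated square risk, which is known to diverge for $d=1$, $L=2$ [11].
4. The condition $d\ge9$ comes from the proof, and we do not claim that it is necessary.

## 3 Proofs of the main results

Section 3.1 bounds the norm of the estimator. Section 3.2 controls the deviation on the resulting ball.

### 3.1 Proof of the norm bound

**Theorem 3.** *Let $\zeta_i$ and $\sigma$ be as in Section 2. With high probability, for every $\xi\in\mathbb R^n$ with $|\xi_i|\le\zeta_i$, there is $g\in C\sigma n^\beta\mathcal N_3$ such that $g(X_i)=\xi_i$ for all $i$.*

We use a fixed first layer. Let $D=\sqrt d$, and let $m_0$ be the surface measure on $S^{d-1}$ plus unit masses at the coordinate vectors. Let $m$ be the image of $m_0\otimes(\mathrm{Leb}_{[-D,D]}+\delta_{-D})$ under $(e,b)\mapsto(e,-b)$, plus a unit mass at $(0,1)\in\mathbb R^{d+1}$. Let $H$ be the space of functions
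$$g(x)=\int a(w)\langle w,(x,1)\rangle_+\,dm(w),\qquad x\in\Omega,$$
with $\|g\|_H=\inf\|a\|_m$.

We say that $F$ has *cost* at most $R$ if $F=\int g_+\,d\pi(g)$ for a signed measure $\pi$ on the unit ball of $H$ with total variation at most $R$. Costs are subadditive. Part (a) of the next lemma is known; see [1, 18].

**Lemma 1.** *(a) For smooth compactly supported $v$ and $u$,*
$$\|x\mapsto v(x_a)\|_H\lesssim\|v\|_{H^2(\mathbb R)},\qquad\|u\|_H\lesssim\|u\|_{H^{(d+3)/2}(\mathbb R^d)}.$$
*(b) A function of cost at most $R$ agrees on $X_1,\dots,X_n$ with an element of $CR\,\mathcal N_3$.*

*Proof.* (a) For $|z|\le D$,
$$v(z)=v(-D)+v'(-D)(z+D)_++\int_{-D}^Dv''(b)(z-b)_+\,db.$$
Hence $\|\int v_e(\langle e,\cdot\rangle)\,dm_0(e)\|_H^2\lesssim\int\|v_e\|_{H^2}^2\,dm_0(e)$, which gives the first bound. Fourier inversion in polar coordinates gives $u=\int_{S^{d-1}} v_e(\langle e,\cdot\rangle)\,de$ with $\hat v_e(z)=c|z|^{d-1}\hat u(ze)$. The second bound follows, because
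$$\int\|v_e\|_{H^2}^2\,de\asymp\int_{\mathbb R^d}(1+|z|^2)^2|z|^{d-1}|\hat u(z)|^2\,dz.$$

(b) Apply Carathéodory's theorem to the Gram matrix of the features at the $n$ points. It yields a finite layer $\phi=(W_1(\cdot,1))_+$ with the same Gram matrix and $\|W_1\|_F\lesssim1$. Each $g$ in the unit ball of $H$ then agrees on the sample with some $\langle w,\phi\rangle$, $|w|\le1$.

By Carathéodory's theorem again, $F$ agrees on the sample with a finite sum $\sum_ka_k\langle w_k,\phi\rangle_+$, where $|w_k|\le1$ and $\sum|a_k|\le R$. Take the rows $\sqrt{|a_k|}\,w_k$ and the output weights $\pm\sqrt{|a_k|}$. ∎

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[0,1]$ and is supported in $[-1,2]$. For $0<\delta\le1$ and $t\in\{0,\dots,\lfloor1/\delta\rfloor\}^d$, let
$$\psi_{\delta,t}(x)=\prod_{a=1}^d\chi(x_a/\delta-t_a).$$
Let $\mathcal Q_\delta$ be a grid of cubes of side $s=\delta^{4/(d+3)}\ge\delta$ covering $\Omega$. Distances in this subsection are in the sup norm.

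**Lemma 2.** *Let $T_Q$, $Q\in\mathcal Q_\delta$, be sets of indices such that $\psi_{\delta,t}$ is supported within distance $2s$ of $Q$ for $t\in T_Q$. Then $F=\sum_Q\sum_{t\in T_Q}y_t\psi_{\delta,t}$ has cost at most*
$$C\delta^{-2}\max_Q\Big(\sum_{t\in T_Q}y_t^2\Big)^{1/2}.$$

*Proof.* Normalize the maximum to be $1$. Let $\varepsilon_{a,k}$ be independent signs, and put $\varepsilon_t=\prod_a\varepsilon_{a,t_a}$. By (A7) and the Hahn–Banach theorem, there are functions $c_Q(\varepsilon)$ with $|c_Q|\le2^{d/2}$ such that
$$\mathbb E[c_Q\varepsilon_t]=y_t\mathbf 1_{t\in T_Q}\quad\text{for every }t.$$
Let $\chi_Q$ be a smooth cutoff at scale $s$, equal to $1$ within distance $2s$ of $Q$ and supported within distance $3s$. Define
$$z_0=\sum_Qc_Q\chi_Q,\qquad z_a(x)=\sum_k\varepsilon_{a,k}\,\chi(x_a/\delta-k)\quad(1\le a\le d).$$
Then $\mathbb E[z_0z_1\cdots z_d]=F$, and all the $z_a$ are bounded by $C$.

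Interpolating between $L^2$ and $H^{d+3}$ gives $\|z_0\|_{H^{(d+3)/2}}\lesssim s^{-(d+3)/2}=\delta^{-2}$. By Lemma 1(a), $\|z_a\|_H\lesssim\delta^{-2}$ for $0\le a\le d$.

By polarization, $z_0\cdots z_d$ is a bounded combination of the powers $z^{d+1}$ with $z=\sum_a\pm z_a$. For $|z|\le C$,
$$z^{d+1}=\int_0^Cd(d+1)b^{d-1}\big[(z-b)_++(-1)^{d+1}(-z-b)_+\big]\,db.$$
Since $\|\pm z-b\|_H\lesssim\delta^{-2}$, the product has cost at most $C\delta^{-2}$, and so does its expectation. ∎

*Proof of Theorem 3.* Let $h=n^{-1/d}$. Let $\delta_i$ be the largest $\delta\in\{h,h/2,\dots\}$ such that no other sample point is within distance $2\delta$ of $X_i$. The bump $\psi_{\delta_i,\lfloor X_i/\delta_i\rfloor}$ equals $1$ at $X_i$ and vanishes at the other sample points. The sum of these bumps with coefficients $\xi_i$ therefore interpolates $\xi$.

A union bound over pairs shows that, with high probability, all $\delta_i\ge n^{-9/(4d)}$. In particular $\delta_i^{-2}\le\sqrt n$.

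Let $I_{\delta,Q}=\{i:\delta_i=\delta,\ X_i\in Q\}$. We claim that, with high probability,
$$|I_{\delta,Q}|\lesssim n^2s^d\delta^d+\log n\qquad\text{for all these }\delta\text{ and all }Q\in\mathcal Q_\delta. \tag{3}$$
There are polynomially many pairs $(\delta,Q)$. By Chernoff's bound, each has at most $T=C(ns^d+\log n)$ sample points within distance $8\delta$ of $Q$. This proves (3) for $\delta=h$.

For $\delta<h$, call $i$ *late* if $X_i$ is within distance $4\delta$ both of $Q$ and of some $X_{i'}$ with $i'<i$. Reveal the points in order. As long as the count above is at most $T$, the next index is late with conditional probability at most $CT\delta^d$. Hence there are at most $C(nT\delta^d+\log n)$ late indices.

Each index of $I_{\delta,Q}$ that is not late has a late neighbour within distance $4\delta$. The points with such indices are $4\delta$-separated, so each late point is the neighbour of at most $C$ of them. As $n\delta^d\le1$, (3) follows.

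Now condition on the design. With high probability $\max_i\zeta_i\le\log n$. Bernstein's inequality for the truncated variables gives, for all of the at most $n$ nonempty groups,
$$\sum_{i\in I_{\delta,Q}}\zeta_i^2\le2\sigma^2|I_{\delta,Q}|+C\log^3n.$$
Since $\delta^{-2}s^{d/2}=\delta^{-\gamma}$, Lemma 2 bounds the total cost by
$$C\sum_\delta\Big[\sigma\sqrt n\,\delta^{-\gamma}(\delta/h)^{d/2}+(1+\sigma)\delta^{-2}\log^{3/2}n\Big]\lesssim\sigma n^\beta+(1+\sigma)\sqrt n\log^{3/2}n.$$
The last term is $o(n^\beta)$, and Lemma 1(b) concludes the proof. ∎

### 3.2 Proof of the deviation bounds

Let $V_\kappa$ be the space of functions that are affine on each dyadic cube of side $1/\kappa$. Let $\Pi_\kappa$ be the orthogonal projection of $L^2(\Omega)$ onto $V_\kappa$. It has the form
$$\Pi_\kappa a(x)=\mathbb E[k(x,x')a(x')],\qquad|k|\le C, \tag{4}$$
where $x'$ is uniform in the cube containing $x$. In particular, $\Pi_\kappa$ is bounded on every $L^q$.

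**Lemma 3.** *Let $j\le L$ and $g\in\mathcal N_j$. Then $a=(I-\Pi_\kappa)g_+$ satisfies*
$$\|a\|_\infty\lesssim\kappa^{-1},\qquad\|a\|_1\lesssim\kappa^{-2},\qquad\|a\|_2\lesssim\kappa^{-3/2}.$$
*Moreover, on any $n$ points of $\Omega$, the Rademacher average of $\{g_+:g\in\mathcal N_j\}$ is at most $C/\sqrt n$.*

*Proof.* By Cauchy–Schwarz, $\mathcal N_{j+1}$ lies in the absolutely convex hull of $\{g_+:g\in\mathcal N_j\}$. The last claim follows by induction and contraction, as in [19].

We also have $(g_1-g_2)_+=\max(g_1,g_2)-g_2$. By induction, $g$ and $g_+$ are differences of two convex $1$-Lipschitz functions on $\mathbb R^d$. This gives the $L^\infty$ bound.

A smooth convex $1$-Lipschitz function $v$ satisfies $\int_\Omega|D^2v|\lesssim\int_\Omega\Delta v\lesssim1$ by the divergence theorem. Applying Poincaré's inequality twice on each cube gives the $L^1$ bound, which extends to nonsmooth $v$ by mollification. The $L^2$ bound follows from the other two. ∎

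Fix a large $K$, and choose $\lambda\asymp K^{4/(d+3)}$ and $\Lambda\asymp K^{2/5}$. Then $\lambda\le\Lambda<K$, $\gamma\le1/2$, and
$$\lambda^{-(d+3)/2}\asymp K^{-2},\qquad\lambda^{-3/2}\asymp K^{-2}\lambda^{d/2}\asymp K^{-\gamma}. \tag{5}$$
Put $\Delta_\kappa=\Pi_{2\kappa}-\Pi_\kappa$ for $\kappa<K$, and $\Delta_K=I-\Pi_K$. These are mutually orthogonal projections.

A *weight* is a function $\omega$ with values in $\{1,1/2,\dots,1/K\}$ that is constant on each dyadic cube of side $1/\Lambda$. Multiplication by a weight commutes with $\Pi_\kappa$ for $\kappa\ge\Lambda$.

Fix a large constant $C_0$. A probability measure $\nu$ on $\Omega$ is *regular* if it satisfies the following two conditions.

- **(R1)** $\|a\|_\nu\le C_0\|a\|_2$ for all $a\in V_\Lambda$.
- **(R2)** $\|u\|_\nu\le C_0(\|u\|_2+K^{-2})$ for all $u=\omega T(g_+-g'_+)$. Here $\omega$ is any weight, $g,g'\in\mathcal N_j$ with $j\le L$, and $T$ is either the identity or a sum of distinct $\Delta_\kappa$ with $\Lambda\le\kappa\le K$.

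Lebesgue measure is regular.

**Lemma 4.** *If $K\to\infty$ and $n\ge K^{d-1/2}$, then $P_n$ is regular with high probability.*

*Proof.* By Chernoff's bound, each cube of side $1/\Lambda$ contains at most $2Bn\Lambda^{-d}$ points. The maximum of an affine function on a cube is comparable to its quadratic mean, so (R1) holds.

For (R2), fix $\omega$, $T$, $j$ and a dyadic radius $r\in[K^{-2},C]$. The corresponding functions $u$ with $\|u\|_2\le r$ are bounded by $C$, by Lemma 3.

The operator $T$ is a signed sum of at most $C\log K$ operators among $I$ and the $\Pi_\kappa$. By (4), Jensen's inequality, contraction and Lemma 3, the Rademacher average of the functions $u^2$ is at most $C\log K/\sqrt n$. By (A6), with probability at least $1-e^{-z}$,
$$\sup_uP_nu^2\lesssim r^2+\frac{\log K}{\sqrt n}+\frac zn.$$
The choice $z=C\Lambda^d\log K$ permits a union bound over $\omega,T,j,r$. Since $d\ge9$ and $n\ge K^{d-1/2}$, the last two terms are $O(K^{-4})$. ∎

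Let $G_\nu$ be the isonormal Gaussian process on $L^2(\nu)$, and define
$$w_\nu(\mathcal A)=\mathbb E\sup_{a\in\mathcal A}|G_\nu(a)|,\qquad\Gamma(\mathcal A)=\sup_{\nu\text{ regular}}w_\nu(\mathcal A).$$
We record two facts. The squares of an orthonormal basis of $V_\kappa$ sum to at most $C\kappa^d$ pointwise, so (A1) gives
$$\Gamma(\{a\in V_\kappa:\|a\|_2\le r\})\lesssim r\kappa^{d/2}. \tag{6}$$
By (R1) and (A2),
$$\Gamma(\Pi_\Lambda\mathcal A)\lesssim w_{\mathrm{Leb}}(\mathcal A). \tag{7}$$

The next theorem takes the place of the splitting of the spectrum in [6].

**Theorem 4.** *The set $\mathcal N_L$ is a union of at most $\exp(CK^d)$ deterministic classes $\mathcal G$. Each class has a function $f_0$ and a weight $\omega$ such that*
$$\|\omega^{-1}\|_2\lesssim1,\qquad\Gamma\big(\omega(\mathcal G-f_0)\big)\lesssim K^{-\gamma}.$$

The weight is a change of density in the manner of Maurey. The proof also uses his sampling argument, which was combined with chaining in [5] and applied layer by layer in [2]. For one hidden layer, sharp entropy bounds are due to Siegel and Xu [21]. The point here is that all neurons of a layer share one sample of the previous layer.

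*Proof.* For a network in $\mathcal N_L$, write $\phi^0=(x,1)$, $y^j=W_j\phi^{j-1}$ and $\phi^j=(y^j)_+$. Its output is $f=y^L$. The coordinate $y^j_k$ belongs to $|W_{j,k}|\mathcal N_j$, where $W_{j,k}$ is the $k$-th row of $W_j$. Also, $|\phi^j|\le\sqrt{d+1}$ on $\Omega$.

**Step 1: low frequencies and the weight.** For $0\le j<L$, consider the ellipsoid
$$\{\Pi_\Lambda\langle w,\phi^j\rangle:|w|\le1\}.$$
It is the image of the unit ball of $V_\Lambda$ under an operator of norm at most $C$. Sort the networks into groups within which these $L$ operators, and the function $\Pi_\Lambda f$, vary by at most $K^{-d}$. This requires at most $\exp(C\Lambda^{2d}\log K)\le\exp(CK^d)$ groups.

Fix a group and a reference network in it. Let $\bar\phi^j$ and $\mathcal E_j$ be the features and ellipsoids of the reference network, and let $f_0$ be the projection of its output on $V_\Lambda$. Let $\mathcal B$ be the ball of radius $K^{-d}$ in $V_\Lambda$. By (6), $\Gamma(\mathcal B)\lesssim K^{-\gamma}$. The $j$-th ellipsoid of any network of the group lies in $\mathcal E_j+\mathcal B$.

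For $\kappa\le\lambda$, let $S_{j,\kappa}(x)$ be the supremum of $|(\Pi_\Lambda-\Pi_\kappa)\bar\phi^j|$ over the cube of side $1/\Lambda$ containing $x$. Apply Lemma 3 to each coordinate and use $\|W_j\|_F\le1$. This gives $\|S_{j,\kappa}\|_2\lesssim\kappa^{-3/2}$ and $\|S_{j,\kappa}\|_\infty\lesssim\kappa^{-1}$. For $j=0$, $S_{j,\kappa}$ vanishes.

Put $a_\kappa=\kappa^{-3/2}(\lambda/\kappa)^{1/2}$, and define $\omega$ by rounding
$$\Big(1+\sum_{j<L}\sum_{\kappa\le\lambda}S_{j,\kappa}^2/a_\kappa^2\Big)^{-1/2}$$
down to a power of two. For large $K$ this is a weight, and
$$\int\omega^{-2}\lesssim1+\sum_{\kappa\le\lambda}\kappa/\lambda\lesssim1,\qquad\omega S_{j,\kappa}\le a_\kappa.$$

**Step 2: covering the ellipsoids.** For $\mu\le\lambda$, put $\tau_\mu=(\lambda/\mu)^d$ and $\eta_\mu=a_\mu\mu^{-d/2}$. By (5),
$$\eta_\mu\asymp K^{-2}(\lambda/\mu)^{d/2+2}\le K^{-2}\tau_\mu^{3/4}.$$
We claim that
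$$\omega\mathcal E_j\text{ is covered by }\exp(C\mu^d)\text{ balls of }L^6\text{ of radius }C\eta_\mu. \tag{8}$$
Write $\Pi_\Lambda=(\Pi_\Lambda-\Pi_\mu)+\sum_{\kappa<\mu}\Delta_\kappa+\Pi_1$. The first term is covered as required by (A5) with $M=\mu^d$.

By (A5) again, the term $\Delta_\kappa$ is covered by $\exp(\kappa^d)$ balls of radius $C\eta_\kappa$. It lies in a space of dimension $C\kappa^d$. A volume argument reduces the radius to
$$\eta_\kappa(\kappa/\mu)^d=\eta_\mu(\kappa/\mu)^{d/2-2},$$
using $\exp(C\kappa^d\log(2\mu/\kappa))$ balls. The term $\Pi_1$ is bounded and has dimension $d+1$. As $\eta_1\ge1$, it is treated like $\kappa=1$. Summing the radii and the logarithms of the cardinalities proves (8).

**Step 3: the induction.** We prove the following for $j=1,\dots,L$.

> $(H_j)$ The group splits into at most $\exp(CK^d)$ subgroups. Each subgroup has a symmetric convex class $\mathcal R$ with $\Gamma(\mathcal R)\lesssim K^{-\gamma}$. For every network of the subgroup, there are $b_k\ge0$ with $\sum_kb_k^2\lesssim1$ such that $\omega(I-\Pi_\Lambda)y_k^j\in b_k\mathcal R$ for all $k$.

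The statement $(H_1)$ holds with $\mathcal R=\{0\}$, since $y^1$ is affine. The statement $(H_L)$ gives $\omega(f-f_0)\in C\mathcal R+\mathcal B$, which is the theorem.

Assume $(H_j)$ with $j<L$, and fix a subgroup. Replace $\mathcal R$ by $\mathcal R+\mathcal B$ and $b_k$ by $\max(b_k,|W_{j,k}|)$. Then $\phi^j_k=b_k(g_k)_+$, where $g_k$ belongs to the fixed class
$$\mathcal D=\{g\in\mathcal N_j:\ \omega g\in\omega\mathcal E_{j-1}+\mathcal R\}.$$
For each $g\in\mathcal D$, fix a decomposition $\omega g=e_g+r_g$ accordingly.

By (8) and (A4), there are nested partitions of $\mathcal D$, indexed by $\mu\le\lambda$, with at most $\exp(C\mu^d)$ cells and the following properties. On each cell of level $\mu$, the functions $e_g$ have $L^6$ diameter at most $C\eta_\mu$. If $D_\mu(g)$ is the $L^2$ diameter of the functions $r_{g'}$ on the cell of $g$, then
$$\sup_g\sum_{\mu\le\lambda}\mu^{d/2}D_\mu(g)\lesssim K^{-\gamma}. \tag{9}$$
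Let $\pi_\mu g\in\mathcal D$ be a fixed representative of that cell, and set $\pi_{1/2}g=0$ and $D_{1/2}=0$. Then
$$\omega g_+=v(g)+\sum_{1\le\mu\le\lambda}u_\mu(g),$$
where
$$v(g)=\omega\big[g_+-(\pi_\lambda g)_+\big],\qquad u_\mu(g)=\omega\big[(\pi_\mu g)_+-(\pi_{\mu/2}g)_+\big].$$
The link $u_\mu(g)$ takes at most $\exp(C\mu^d)$ values.

*The end of the chain.* Let $\mathcal E'$ be the set of elements of $2\omega\mathcal E_{j-1}$ with $L^2$ norm at most $CK^{-2}$. Project it onto $\omega V_\lambda$ and onto the orthogonal complement of this space. By (A1), (5) and (7),
$$\Gamma(\mathcal E')\lesssim K^{-2}\lambda^{d/2}+\|S_{j-1,\lambda}\|_2\lesssim K^{-\gamma}.$$
On a cell of level $\lambda$, we have $\omega(g-\pi_\lambda g)\in\mathcal E'+2\mathcal R$. Since $\omega g_+=(\omega g)_+$, (A2) shows that the functions $v(g)$ of one cell form a class with $\Gamma\lesssim K^{-\gamma}$.

By (5) and (9), $\|v(g)\|_2\lesssim\eta_\lambda+D_\lambda(g)\lesssim K^{-2}$. By (R2), the same bound holds in $L^2(\nu)$ for every regular $\nu$. Taking the union over the cells with (A3) gives
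$$\Gamma(v(\mathcal D))\lesssim K^{-\gamma}+K^{-2}\lambda^{d/2}\lesssim K^{-\gamma}.$$
By (7), this also holds for $(I-\Pi_\Lambda)v(\mathcal D)$.

*Splitting the links.* The ReLU is $1$-Lipschitz. Hence each link $u=u_\mu(g)$ can be written $u'+u''$, with $\|u'\|_6\lesssim\eta_\mu$ and $\|u''\|_2\le D_{\mu/2}(g)$. For $\mu=1$ we take $u'=u$.

Let $\Lambda\le\kappa\le K$ and $z=\Delta_\kappa u$. Lemma 3 gives $\|z\|_1\lesssim\kappa^{-2}$, and Hölder's inequality gives
$$\|z\|_2^2\le\|z\|_1^{2/3}\|z\|_2^{1/3}\|\Delta_\kappa u'\|_6+\|z\|_2\|\Delta_\kappa u''\|_2.$$
Therefore, for a suitable constant $C_1$,
$$\|\Delta_\kappa u\|_2\le\max\big(2\|\Delta_\kappa u''\|_2,\ \rho_{\kappa,\mu}\big),\qquad\rho_{\kappa,\mu}=C_1K^{-2}(K/\kappa)^{4/5}\tau_\mu^{9/20}. \tag{10}$$
By (5),
$$\rho_{\kappa,\mu}\,\mu^{d/2}\asymp K^{-\gamma}(K/\kappa)^{4/5}\tau_\mu^{-1/20}. \tag{11}$$

For $\Lambda\le\kappa<K$, set $u_{\kappa,\mu}(g)=\Delta_\kappa u$ if $\|\Delta_\kappa u\|_2\le\rho_{\kappa,\mu}$, and $u_{\kappa,\mu}(g)=0$ otherwise. Let $u^\sharp_\mu(g)$ be the sum of the remaining bands $\Delta_\kappa u$, $\kappa\ge\Lambda$, including $\kappa=K$. By (10) and the orthogonality of the bands,
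$$\|u^\sharp_\mu(g)\|_2\lesssim D_{\mu/2}(g)+\rho_{K,\mu}.$$
By (R2), (A3), (9) and (11),
$$\Gamma\Big(\Big\{\sum_\mu u^\sharp_\mu(g):g\in\mathcal D\Big\}\Big)\lesssim\sup_g\sum_{\mu\le\lambda}\mu^{d/2}\big(D_{\mu/2}(g)+\rho_{K,\mu}+K^{-2}\big)\lesssim K^{-\gamma}.$$
We have thus found a symmetric convex class $\mathcal S$ with $\Gamma(\mathcal S)\lesssim K^{-\gamma}$ such that
$$\omega(I-\Pi_\Lambda)g_+\in\mathcal S+\sum_{\Lambda\le\kappa<K}\ \sum_{\mu\le\lambda}u_{\kappa,\mu}(g)\qquad\text{for all }g\in\mathcal D. \tag{12}$$

*Sampling the remaining terms.* Write $W=W_{j+1}$, so that $y_i^{j+1}=\sum_kW_{ik}b_k(g_k)_+$. By Cauchy–Schwarz, the $\mathcal S$ terms of (12) contribute an element of $C|W_{j+1,i}|\,\mathcal S$.

Fix $(\kappa,\mu)$. Write $\rho=\rho_{\kappa,\mu}$, $u_k=u_{\kappa,\mu}(g_k)$ and $z_i=\sum_kW_{ik}b_ku_k$. Define
$$q=q_{\kappa,\mu}=\Big(\frac{\kappa}{K\tau_\mu}\Big)^{1/80},\qquad M=\lceil q^2K^d/\mu^d\rceil.$$
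We have $\sum_{\kappa,\mu}q^2\lesssim1$. Since $\lambda^d\lesssim K^4$, we also have $q\gtrsim K^{-1/16}$ and $M\asymp q^2K^d/\mu^d$.

Let $b^2=\sum_kb_k^2$, which we may assume positive. Draw $k_1,\dots,k_M$ independently with probabilities $b_k^2/b^2$, and put
$$\alpha_{it}=\frac{b^2W_{ik_t}}{b_{k_t}\sqrt M},\qquad\hat z_i=\frac1{\sqrt M}\sum_{t\le M}\alpha_{it}u_{k_t}.$$
Then $\mathbb E\hat z_i=z_i$. Because $\|W\|_F\le1$,
$$\mathbb E\sum_i|\alpha_i|^2\le b^2,\qquad\mathbb E\sum_i\|z_i-\hat z_i\|_2^2\le b^2\rho^2/M.$$
For some draw, we therefore have $z_i\in b_i^{\kappa,\mu}\mathcal R_{\kappa,\mu}$ for all $i$, with $\sum_i(b_i^{\kappa,\mu})^2\lesssim1$. Here
$$\mathcal R_{\kappa,\mu}=\Big\{M^{-1/2}\sum_t\alpha_tu_{k_t}:|\alpha|\le1\Big\}+\Big\{a\in V_{2\kappa}:\|a\|_2\le\rho/\sqrt M\Big\}.$$

This class depends only on the list of functions $(u_{k_t})_{t\le M}$. There are at most $\exp(CM\mu^d)\le\exp(Cq^2K^d)$ possible lists. Sorting the networks by their lists for all $(\kappa,\mu)$ thus creates at most $\exp(CK^d)$ new subgroups.

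By (A1), (R2) and Lemma 3, the first summand of $\mathcal R_{\kappa,\mu}$ has $\Gamma\lesssim\Lambda^{-3/2}\asymp K^{-3/5}$. By (6) and (11), the second has
$$\Gamma\lesssim\frac{\rho\kappa^{d/2}}{\sqrt M}\lesssim K^{-\gamma}(\kappa/K)^{d/2-4/5}\tau_\mu^{-1/20}q^{-1}\le K^{-\gamma}q^3.$$
The class $\mathcal R'=\mathcal S+\sum_{\kappa,\mu}q_{\kappa,\mu}^{-1}\mathcal R_{\kappa,\mu}$ therefore satisfies
$$\Gamma(\mathcal R')\lesssim K^{-\gamma}+K^{-3/5+1/16}\log^2K\lesssim K^{-\gamma}.$$
Finally, $\omega(I-\Pi_\Lambda)y_i^{j+1}\in b_i'\mathcal R'$, where
$$b_i'=\max\Big(C|W_{j+1,i}|,\ \max_{\kappa,\mu}q_{\kappa,\mu}b_i^{\kappa,\mu}\Big),\qquad\sum_ib_i'^2\lesssim1+\sum_{\kappa,\mu}q_{\kappa,\mu}^2\lesssim1.$$
This proves $(H_{j+1})$. ∎

We can now bound the deviation. Let $\ell:\Omega\times\mathbb R\to[0,1]$ be measurable and $1$-Lipschitz in its second variable, and write $\ell_f(x)=\ell(x,f(x))$.

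**Theorem 5.** *Fix $r>0$. With high probability, every $f\in rn^\beta\mathcal N_L$ has the following two properties.*

1. *$|P\ell_f-P_n\ell_f|\le C\sqrt r$.*
2. *If $P_n\ell_f=1$, then $P\ell_f\ge\exp\big(-C(1+r)^{d/\gamma}\big)$.*

*Proof.* Let $\mathcal G$ be a class of Theorem 4, let $\mathcal F=rn^\beta\mathcal G$, and let $0<v\le1$. Suppose that $P_n$ is regular. Since $\omega^{-1}\in V_\Lambda$, (R1) and Markov's inequality give $P_n(\omega<\sqrt v)\lesssim v$.

On the other sample points, subtract the loss of $rn^\beta f_0$ and use contraction together with $\omega^{-1}\le v^{-1/2}$. For independent signs $\varepsilon_i$, this gives
$$\mathbb E_\varepsilon\sup_{f\in\mathcal F}\Big|\frac1n\sum_i\varepsilon_i\ell_f(X_i)\Big|\lesssim v+\frac1{\sqrt n}+\frac r{\sqrt v}\Big(\frac n{K^d}\Big)^{\gamma/d}. \tag{13}$$

*Part 1.* We may assume $r\le1$. Take $v=\sqrt r$ and $K^d\asymp v^2n$, so that Lemma 4 applies. As $2\gamma/d\le1/9$, the right side of (13) is $O(v)$ for large $n$.

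Apply the bounded differences inequality in $\varepsilon$ and take a union bound over the $\exp(CK^d)$ classes. This adds $C\sqrt{K^d/n}\lesssim v$, with failure probability at most $e^{-K^d}$. The symmetrization inequality in (A6) concludes.

*Part 2.* Take $v$ to be a small constant and $K^d\asymp C_2(1+r)^{d/\gamma}n$, with $C_2$ large. For large $n$, Lemma 4 applies and the left side of (13) is at most $1/20$. There are now too many classes for symmetrization, so we use a sample compression argument.

Let $\epsilon_0>0$. For each class $\mathcal F$ and each $I\subset\{1,\dots,n\}$, select a function $\tilde f_{\mathcal F,I}\in\mathcal F$ such that
$$P\ell_{\tilde f}\le\epsilon_0,\qquad\sum_{i\in I}\ell_{\tilde f}(X_i)>|I|-1,$$
whenever one exists. By separability, the selection can be made measurably from $(X_i)_{i\in I}$ alone. Conditionally on these points, Chernoff's bound gives
$$\mathbb P\Big(\sum_{i\notin I}\ell_{\tilde f}(X_i)\ge n/4\Big)\le(4e\epsilon_0)^{n/4}.$$
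There are at most $2^n\exp(CK^d)$ pairs $(\mathcal F,I)$. If $\epsilon_0=\exp(-C(1+r)^{d/\gamma})$ with $C$ large, then with high probability none of these events occurs and $P_n$ is regular.

On this event, suppose that some $f\in\mathcal F$ has $P_n\ell_f=1$ and $P\ell_f\le\epsilon_0$. By (13), there are signs such that
$$\Big|\sum_i\varepsilon_i\Big|+\sup_{f'\in\mathcal F}\Big|\sum_i\varepsilon_i\ell_{f'}(X_i)\Big|\le\frac n{10}.$$
The set $I=\{i:\varepsilon_i=1\}$ has at least $0.45n$ elements. The function $\tilde f_{\mathcal F,I}$ exists, since $f$ is a candidate. Its loss outside $I$ is at least $0.45n-1-0.1n\ge n/4$, which is a contradiction. ∎

### 3.3 Proofs of Theorems 1 and 2 and of Corollary 1

We first relate $\|\theta\|$ to the classes $\mathcal N_L$.

- Carrying a constant neuron through the layers and using the arithmetic–geometric mean inequality gives $f_\theta\in(1+\|\theta\|^2/L)^{L/2}\mathcal N_L$.
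- Balancing the layers represents any element of $R\mathcal N_L$ with $\|\theta\|^2\le LR^{2/L}$. Placing two such networks side by side adds their outputs and their squared norms.
- The identity $f=f_+-(-f)_+$ gives $\mathcal N_j\subset2\mathcal N_{j+1}$.

Suppose that $f^\circ+g$ satisfies the constraints, where $f^\circ$ is a fixed network with one hidden layer and $g$ comes from Theorem 3. Then, for large $n$, every $A$-minimal network satisfies
$$\hat f\in C\sigma n^\beta\mathcal N_L. \tag{14}$$

**Proof of Theorem 1.** The two classes are at positive distance. By universal approximation, there is a fixed $f^\circ$ with $1\le y^*f^\circ\le2$, $P$-almost surely.

Put $\xi_i=-2f^\circ(X_i)$ and $\zeta_i=4$ if the $i$-th label is flipped, and $\xi_i=\zeta_i=0$ otherwise. With $g$ from Theorem 3, $f^\circ+g$ satisfies the constraints in (1). Hence (14) holds with $\sigma=4\sqrt p$.

For the upper bound, take $\ell(x,z)=\min\{1,(1-y^*(x)z)_+\}$. The loss of $\hat f$ vanishes at the unflipped points, so $P_n\ell_{\hat f}\le2p$ with high probability. Part 1 of Theorem 5, with $r=C\sqrt p$, gives
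$$P(y^*\hat f\le0)\le P\ell_{\hat f}\le2p+Cp^{1/4}.$$

For the lower bound, take $\ell(x,z)=\min\{1,(-y^*(x)z)_+\}$. Conditionally on the flips, the $k$ flipped points are i.i.d. with law $P$, and $\ell_{\hat f}=1$ at each of them. With high probability $k\ge pn/2$, so $\hat f\in Cp^{-\gamma/d}k^\beta\mathcal N_L$. Part 2 of Theorem 5, applied to this subsample, gives
$$P(y^*\hat f\le0)\ge P\ell_{\hat f}\ge e^{-C/p}.\qquad∎$$

**Proof of Theorem 2.** Choose $f^\circ$ with $\|f^\circ-f^*\|_\infty\le\sigma$. The residuals $Y_i-f^\circ(X_i)$ are bounded in absolute value by $\zeta_i+\sigma$. Hence Theorem 3 gives (14).

Put
$$f=\frac{2\hat f}{t\sigma},\qquad\ell(x,z)=\min\Big\{1,\Big(\Big|z-\frac{2f^*(x)}{t\sigma}\Big|-1\Big)_+\Big\}.$$
Then $\ell_f=1$ where $|\hat f-f^*|\ge t\sigma$, and $\ell_f=0$ where $|\hat f-f^*|\le t\sigma/2$.

Since $\hat f$ interpolates, $P_n\ell_f$ is at most the fraction of indices with $\zeta_i>t\sigma/2$. With high probability this fraction is at most $5/t^2$. Part 1 of Theorem 5, with $r=C/t$, gives the upper bound.

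For the lower bound, take $t=1$. The probability $p_0=\mathbb P(|\xi_1|\ge\sigma)$ is positive because $\mathbb E\xi_1^2=\sigma^2$. Conditionally on the noise, the points with $|\xi_i|\ge\sigma$ form an i.i.d. sample on which $\ell_f=1$. With high probability its size is at least $p_0n/2$. Apply Part 2 of Theorem 5 to this sample, with $r=Cp_0^{-\beta}$. ∎

**Proof of Corollary 1.** By Theorem 2, the integral is at least $c_0\sigma^2/4$ and at most $t^2\sigma^2+Ct^{-1/2}$. Take $t=\sigma^{-4/5}$. ∎

## Appendix A. Supplementary material

All function classes in this paper are separable in the uniform norm. We freely use the contraction principle and the domination of Rademacher averages by Gaussian ones [15]. The following facts are also standard.

**(A1)** The width $w_\nu$ is subadditive and is unchanged by taking absolutely convex hulls. Moreover,
$$w_\nu\Big(\Big\{\sum_t\alpha_t\psi_t:|\alpha|\le1\Big\}\Big)\le\Big(\sum_t\|\psi_t\|_\nu^2\Big)^{1/2}.$$

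**(A2) Sudakov–Fernique inequality [15].** If $T0=0$ and $\|Ta-Ta'\|_{\nu'}\le\|a-a'\|_\nu$ on $\mathcal A\cup\{0\}$, then $w_{\nu'}(T\mathcal A)\le2w_\nu(\mathcal A)$.

**(A3) Unions and chaining [22].** If $\mathcal A_1,\dots,\mathcal A_M$ lie in the ball of radius $\rho$ of $L^2(\nu)$, then
$$w_\nu\Big(\bigcup_k\mathcal A_k\Big)\lesssim\max_kw_\nu(\mathcal A_k)+\rho\sqrt{\log 2M}.$$
If each $a\in\mathcal A$ is a sum $\sum_\mu u_\mu(a)$, where $u_\mu$ takes at most $\exp(C\mu^d)$ values, then
$$w_\nu(\mathcal A)\lesssim\sup_a\sum_\mu\mu^{d/2}\|u_\mu(a)\|_\nu.$$

**(A4) Majorizing measure theorem [22].** Every $\mathcal A\subset L^2(\nu)$ has nested partitions, the $k$-th having at most $2^{2^k}$ cells, such that
$$\sup_a\sum_{k\ge0}2^{k/2}\operatorname{diam}\big(k\text{-th cell of }a\big)\lesssim w_\nu(\mathcal A).$$
We use it with Lebesgue measure and $2^k=\mu^d$.

**(A5) Dual Sudakov inequality of Pajor and Tomczak-Jaegermann [15].** For any seminorm on $\mathbb R^m$ and any $M\ge1$, the Euclidean unit ball is covered by $e^M$ balls of radius $C\,\mathbb E\|G\|/\sqrt M$, where $G$ is a standard Gaussian vector. In particular, if $|\psi(x)|\le a$ on $\Omega$, then $\{\langle w,\psi\rangle:|w|\le1\}$ is covered by $e^M$ balls of $L^6$ of radius $Ca/\sqrt M$.

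**(A6) Empirical processes.** Consider a class of functions bounded by $C$, with variances at most $V$, and let $Z=\sup_a|P_na-Pa|$. By [4], with probability at least $1-e^{-z}$,
$$Z\lesssim\mathbb EZ+\sqrt{Vz/n}+z/n.$$
The mean $\mathbb EZ$ is at most twice the expected Rademacher average. For $[0,1]$-valued functions and $nz^2\ge2$ [23],
$$\mathbb P(Z>z)\le4\,\mathbb P\Big(\sup_a\Big|\frac1n\sum_i\varepsilon_ia(X_i)\Big|>z/4\Big).$$

**(A7) Multiple Khintchine inequality.** For independent signs $\varepsilon_{a,k}$,
$$\mathbb E\Big|\sum_t\alpha_t\prod_{a=1}^d\varepsilon_{a,t_a}\Big|\ge2^{-d/2}|\alpha|.$$
It follows by iterating the inequalities of Khintchine and Minkowski.
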